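\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}

\begin{document}

\title[Kloosterman sums formed with modular symbols]{Unconditional cancellation in sums of Kloosterman sums formed with modular symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S^*(m,n;c)$ be the Kloosterman sum twisted by the modular symbol of a weight two cusp form on $\Gamma_0(N)$. We prove that $\sum_{c<x}S^*(m,n;c)/c\ll x^{41/144+\eps}$ for every $N$ and all $m,n\ne0$. Diamantis, Friedberg and Str\"omberg obtained the error exponent $7\beta/9$, assuming that the growth exponent $\beta$ of the individual sums lies in $(0,1)$. Our estimate needs no hypothesis, and it is stronger than theirs would be even under a Weil bound. The proof combines a sharper estimate for the twisted Kloosterman--Selberg zeta function, a Burgess-type bound for individual sums, and a mean value theorem for Kloosterman sums that goes beyond the double large sieve.
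\end{abstract}

\subjclass[2020]{Primary 11L05; Secondary 11F67, 11F72, 11L07.}
\keywords{Modular symbol, twisted Kloosterman sum, Linnik--Selberg conjecture, amplification, van der Corput's method.}

\maketitle

\section{Introduction}

Linnik \cite{L} and Selberg \cite{S} predicted that for fixed $m,n\neq0$ the Kloosterman sums
$$S(m,n;c)=\sum_{ad\equiv1\ (c)}e\Big(\frac{na+md}{c}\Big),\qquad e(z)=e^{2\pi iz},$$
satisfy $\sum_{c<x}S(m,n;c)/c\ll x^\eps$. For moduli divisible by $N$, this prediction contains Selberg's eigenvalue conjecture for $\Gamma_0(N)$. Kuznetsov \cite{K} proved the bound $x^{1/6+\eps}$. In the treatment of Goldfeld and Sarnak \cite{GS} the exponent $1/6$ comes from two inputs. One is the growth rate $|\Im s|^{1/2}$ of $\sum_cS(m,n;c)c^{-2s}$ in $\Re s>1/2$, and the other is Weil's bound for $S(m,n;c)$.

Now let $f$ be a holomorphic cusp form of weight two on $\Gamma=\Gamma_0(N)$, with modular symbol $\langle f,\gamma\rangle=-2\pi i\int_{i\infty}^{\gamma i\infty}f(w)\,dw$. The work of Goldfeld \cite{G} and O'Sullivan \cite{O} on Eisenstein series formed with this symbol leads to the twisted Kloosterman sums
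$$S^*(m,n;c)=\sum_{\gamma=\sm abcd\in\Gamma_\infty\backslash\Gamma/\Gamma_\infty}\langle f,\gamma\rangle\,e\Big(\frac{na+md}{c}\Big),\qquad c>0,\ N\mid c,$$
and to their zeta function $Z^*_{m,n}(s)=\sum_{N\mid c}S^*(m,n;c)c^{-2s}$. Let
$$\beta\coloneqq\limsup_{c\to\infty,\ N\mid c}\frac{\log|S^*(m,n;c)|}{\log c},$$
so that trivially $\beta\le1$. Diamantis, Friedberg and Str\"omberg \cite[Theorems A and B]{DFS}, working with a Hecke eigenform of prime level, continued $Z^*_{m,n}$ to $\Re s>1/2$ with growth rate $|\Im s|^{7/2+\eps}$. They deduced that if $0<\beta<1$, then
\begin{equation}\label{DFS}
\sum_{\substack{0<c<x\\N\mid c}}\frac{S^*(m,n;c)}{c}=\sum_{j}x^{\alpha_j}(q_j\log x+r_j)+O\big(x^{7\beta/9+\eps}\big),
\end{equation}
where the finite sum over $j$ comes from exceptional eigenvalues. Their computations suggest that $\beta=1/2$, which would give the exponent $7/18$. They also conjecture that the left side is $O(x^\eps)$ \cite[Conjecture 7.1]{DFS}.

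Our aim is to remove the hypothesis from \eqref{DFS} and to lower the exponent. Throughout, $N$ and $f\in S_2(\Gamma_0(N))$ are arbitrary. We first treat the two inputs of the Goldfeld--Sarnak argument (Theorems~\ref{zeta} and~\ref{indiv}).

\begin{mainthm}\label{A}
Let $m,n$ be nonzero integers.
\begin{enumerate}
\item If $s=\sigma+it$ with $\frac12<\sigma\le2$ and $|t|\ge1$, then
$$Z^*_{m,n}(s)\ll\frac{|t|^{1/2}}{(\sigma-\frac12)^2}.$$
\item We have $S^*(m,n;c)\ll c^{7/8+\eps}$ for cube-free $c$, and $S^*(m,n;c)\ll c^{51/52+\eps}$ for all $c$. In particular $\beta<1$.
\end{enumerate}
\end{mainthm}

The main result of the paper is the following.

\begin{mainthm}\label{B}
Let $m,n$ be nonzero integers. For every $\eps>0$,
$$\sum_{\substack{0<c<x\\N\mid c}}\frac{S^*(m,n;c)}{c}\ll_{N,f,m,n,\eps}x^{\frac{41}{144}+\eps}.$$
\end{mainthm}

No terms from exceptional eigenvalues appear, because the bound of Kim and Sarnak \cite{KS} makes them smaller than the right side. We do not reach Kuznetsov's exponent $1/6$, and the conjecture of \cite{DFS} remains open; see Section~\ref{remains}.

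Part (1) of Theorem~\ref{A} alone gives the exponent $1/3$. Adding the bound for individual sums gives $7/24=0.2916\ldots$. To reach $41/144=0.2847\ldots$ we prove cancellation over intervals of moduli of length $H$ near $x^{5/12}$, where neither part of Theorem~\ref{A} is strong enough. We factor each matrix $\gamma$ into a long and a short part. This produces bilinear forms with phase $e(X\omega/qr)$, in which the coefficient of the short variable $q$ is essentially the classical sum $S(m,\omega;q)$. The double large sieve only recovers the spectral bound $(x/H)^{1/2}$ for these forms. We instead apply Cauchy's inequality and then difference twice. After that the phase is almost constant on intervals of $\omega$ over which a product of two Kloosterman sums already oscillates.

Several of our tools are adapted from earlier work. The proof of Theorem~\ref{A}(1) follows \cite{GS}, with an auxiliary series weighted by an Eichler integral as in \cite{O} and \cite[Section 5]{DFS}. The saving $1/8$ in Theorem~\ref{A}(2) is the one obtained for algebraic twists of prime modulus by Fouvry, Kowalski and Michel \cite{FKM}, who built on \cite{By,BH}. We use their strategy of amplification and their correlation sums, but replace the trace formula by Manin's description of the Hecke operators \cite{Ma,Me}. For certain composite moduli see Lin and Michel \cite{LM}, and for a related qualitative equidistribution theorem see Einsiedler, Luethi and Shah \cite{ELS}. Our factorization of $\gamma$ is a smooth version of Heilbronn's \cite{H}.

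Section~\ref{prelim} fixes notation and records two lemmas on exponential sums. Sections~\ref{seczeta} and~\ref{secindiv} prove the two parts of Theorem~\ref{A}. Section~\ref{secmean} contains the mean value theorem, which is applied to short intervals in Section~\ref{secshort}. Theorem~\ref{B} is proved in Section~\ref{secfinal}.

\section{Preliminaries}\label{prelim}

\subsection{General notation}
We write $y=\Im z$, $d\mu$ for the hyperbolic measure, and $\Delta=-4y^2\partial_z\partial_{\bar z}$. The notation $q\sim Q$ means $Q\le q<2Q$. The number $\eps>0$ is small and $x$ is large. Implied constants may depend on $N,f,m,n,\eps$, on fixed test functions and on orders of differentiation. We write $A\lesssim B$ if $A\ll x^{C\eps}B$ for an absolute constant $C$. A quantity is \emph{negligible} if it is $O(x^{-100})$.

Let $F(z)\coloneqq2\pi i\int_{i\infty}^zf(w)\,dw$ for $z\in\HH\cup\PP^1(\mathbb Q)$. Then
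\begin{equation}\label{cocycle}
\langle f,\gamma\rangle=F(z)-F(\gamma z)\qquad(\gamma\in\Gamma).
\end{equation}
Since $y|f(z)|$ is bounded and $f$ decays exponentially as $y\to\infty$,
\begin{equation}\label{Fbound}
F(z)\ll\log(2+1/y),\qquad F^{(k)}(z)\ll y^{-k}\quad(k\ge1).
\end{equation}
For $g\in SL_2(\Z)$ the number $F(g0)-F(g\infty)$ depends only on $\Gamma g$, so it is bounded. Expanding $a/c$ as a continued fraction gives $F(a/c)\ll\log2c$. Hence
\begin{equation}\label{trivial}
S^*(m,n;c)=-\sum_{ad\equiv1\ (c)}F\Big(\frac ac\Big)e\Big(\frac{na+md}c\Big)\ll c\log2c.
\end{equation}

\subsection{Complete exponential sums}
Let $\nu$ be the multiplicative function with
$$\nu(p)=p^{1/2},\qquad\nu(p^k)=p^{\lceil(k-1)/12\rceil}\quad(k\ge2).$$
Then $\nu(c)=c^{1/2}$ if $c$ is cube-free, and $\nu(c)\ge c^{1/13}$ for all $c$.

\begin{lem}\label{complete}
Let $P_1,P_2$ be integral polynomials of degree at most $4$ with $\Pi\coloneqq P_1'P_2-P_1P_2'\neq0$. Let $p^t$ be the largest power of the prime $p$ dividing all coefficients of $\Pi$. If $k\ge1$ and $p\nmid\lambda$, then, with an absolute implied constant,
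$$\sum_{\substack{u\bmod p^k\\p\nmid P_2(u)}}e\Big(\frac{\lambda P_1(u)\overline{P_2(u)}}{p^k}\Big)\ll\frac{p^{k+\lceil t/6\rceil}}{\nu(p^k)}.$$
\end{lem}

\begin{proof}
For $k=1$ the claim is trivial unless $t=0$ and $p>4$. In that case $P_1/P_2$ is a nonconstant rational function modulo $p$ of degree less than $p$, and the claim is Weil's bound (see \cite{Bo}).

Let $k\ge2$ and $j=\lfloor k/2\rfloor$, so that $\nu(p^k)=p^{\lceil j/6\rceil}$. We may assume $t<j$. Averaging over the shifts $u\mapsto u+p^{k-j}v$ shows that only those $u$ with $p^j\mid\Pi(u)$ contribute. For $u\in\Z_p$ we have $|p^{-t}\Pi(u)|_p=\prod_\rho|u-\rho|_p$, where $\rho$ runs over the roots of $\Pi$ in $\overline{\mathbb Q}_p$ with $|\rho|_p\le1$. There are at most six such roots. So each contributing $u$ is within $p^{-(j-t)/6}$ of one of them, and these $u$ lie in at most six classes modulo $p^{\lceil(j-t)/6\rceil}$. Finally $\lceil(j-t)/6\rceil\ge\lceil j/6\rceil-\lceil t/6\rceil$.
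\end{proof}

\subsection{The van der Corput transform}
A \emph{box} is a region in which each variable $v_j$ is positive and of a fixed order of magnitude. The \emph{normalized derivatives} of a function on a box are obtained by applying any number (possibly zero) of the operators $v_j\partial_{v_j}$. Following \cite{KPY}, a smooth function supported in a box is \emph{inert} if each normalized derivative is $O(1)$.

\begin{lem}\label{Bprocess}
Let $w(u,\mathbf v)$ be inert and supported on $u\asymp U$, where $1\ll U\le x$, and let $x^{1/20}\ll Y\le x$. Let $\phi(u,\mathbf v)$ be real. Suppose that on a fixed enlargement of the box its normalized derivatives are $O(Y)$, and that $-\partial_u\phi\asymp Y/U$ and $\partial_u^2\phi\asymp Y/U^2$. Then, up to a negligible error,
$$\sum_{u\in\Z}w(u,\mathbf v)e(\phi(u,\mathbf v))=\frac U{\sqrt Y}\sum_{\xi\asymp Y/U}w_\xi(\mathbf v)e(\phi_\xi(\mathbf v)),$$
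where $w_\xi$ is inert and $\phi_\xi(\mathbf v)$ is the critical value of $u\mapsto\phi(u,\mathbf v)+\xi u$. Here $\xi$ runs over positive integers. Thus the sum has $O(Y/U)$ terms, and it is empty unless $Y\gg U$.
\end{lem}

\begin{proof}
Apply Poisson summation. The frequencies outside the stated range contribute negligibly, by repeated integration by parts. The other integrals are evaluated by the stationary phase theorem with parameters \cite[Main Theorem]{KPY}.
\end{proof}

\section{The twisted Kloosterman--Selberg zeta function}\label{seczeta}

Let $s_j(1-s_j)$, with $\frac12<s_j<1$, be the exceptional eigenvalues of $\Gamma$. Let $\theta$ be the largest of the numbers $2s_j-1$, or $0$ if there are none. By \cite{KS}, $\theta\le7/32$.

\begin{thm}\label{zeta}
The function $Z^*_{m,n}(s)$ is holomorphic in $\Re s>\frac12$, except for possible poles of order at most two at the $s_j$. It satisfies the bound in Theorem~\ref{A}(1).
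\end{thm}

\begin{proof}
Write $z=u+iy$ and $\psi_n(z,s)=y^se^{-2\pi|n|y}e(nu)$. For $\Re s>1$ put
$$P_n(z,s)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\psi_n(\gamma z,s),\qquad P_n^F(z,s)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}F(\gamma z)\psi_n(\gamma z,s).$$
By \eqref{Fbound} and comparison with the Eisenstein series, both are bounded on $\Gamma\backslash\HH$, uniformly in closed vertical strips in $\Re s>1$. Also $P_n$ has mean zero, by unfolding.

The operator $\mathcal D=-8\pi i\,y^2f(z)\partial_{\bar z}$ commutes with the action of $\Gamma$, and $\Delta(F\psi)=F\Delta\psi+\mathcal D\psi$. Since $(\Delta-s(1-s))\psi_n(z,s)=4\pi|n|s\,\psi_n(z,s+1)$, we have, in the sense of distributions,
\begin{align}
(\Delta-s(1-s))P_n(s)&=4\pi|n|s\,P_n(s+1),\label{P}\\
(\Delta-s(1-s))P^F_n(s)&=4\pi|n|s\,P_n^F(s+1)+\mathcal DP_n(s).\label{PF}
\end{align}
A function $h\in L^2(\Gamma\backslash\HH)$ with $\Delta h\in L^2$ lies in the domain of the self-adjoint Laplacian. As $y|f|$ is bounded, it satisfies
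\begin{equation}\label{green}
\|\mathcal Dh\|^2\ll\|\nabla h\|^2\le\|h\|\,\|\Delta h\|.
\end{equation}
We may therefore apply the resolvent $(\Delta-s(1-s))^{-1}$ to \eqref{P} and then to \eqref{PF}. This continues $P_n(s)$ and $P_n^F(s)$ to $\Re s>\frac12$ as $L^2$-valued meromorphic functions. Their poles at the $s_j$ have order at most one and two respectively. The only other pole of the resolvent is $s=1$. There $P_n$ is regular, since $P_n(s+1)$ has mean zero, and the polar part of $P_n^F$ is constant in $z$.

Let $\delta=\sigma-\frac12\in(0,\frac32]$ and $|t|\ge1$. The resolvent has norm at most $(2\delta|t|)^{-1}$. From \eqref{P}, \eqref{green} and \eqref{PF} we obtain in turn
\begin{equation}\label{norms}
\|P_n(s)\|\ll\delta^{-1},\quad\|\Delta P_n(s)\|\ll t^2\delta^{-1},\quad\|\mathcal DP_n(s)\|\ll|t|\delta^{-1},\quad\|P_n^F(s)\|\ll\delta^{-2}.
\end{equation}
Now consider
$$I(s)=\int_{\Gamma\backslash\HH}\big(P_n(z,s)P^F_{-m}(z,s+2)-P_n^F(z,s)P_{-m}(z,s+2)\big)\,d\mu.$$
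It is regular at $s=1$, because $P_{-m}$ has mean zero, and $I(s)\ll\delta^{-2}$ by \eqref{norms}. For $\Re s>1$, \eqref{cocycle} gives $FP_n-P_n^F=\sum_\gamma\langle f,\gamma\rangle\psi_n(\gamma z,s)$. Unfolding, and using $\gamma z=a/c-1/(c^2(z+d/c))$, we find
$$I(s)=\sum_{N\mid c}S^*(m,n;c)\int_\HH\psi_n\Big(\frac{-1}{c^2z},s\Big)\psi_{-m}(z,s+2)\,d\mu.$$
Here $\psi_n(-1/(c^2z),s)=c^{-2s}y^s|z|^{-2s}\big(1+O(c^{-2}|z|^{-1})\big)$. By \eqref{trivial}, the error term contributes a function that is holomorphic in $\sigma>\frac12$ and is
$$\ll\sum_cc^{-2\sigma-1}\log2c\int_0^\infty\!\!\int_\R y^{2\sigma}|z|^{-2\sigma-1}e^{-2\pi|m|y}\,du\,dy\ll1.$$
In the main term, the integral is
\begin{align*}
\int_0^\infty\!\!\int_\R\frac{y^{2s}e(-mu)}{|z|^{2s}}e^{-2\pi|m|y}\,du\,dy
&=\frac{2\pi^s|m|^{s-\frac12}}{\Gamma(s)}\int_0^\infty y^{s+\frac12}e^{-2\pi|m|y}K_{s-\frac12}(2\pi|m|y)\,dy\\
&=\frac{\Gamma(2s+1)}{4^{s+1}\pi m^2\,\Gamma(s)\Gamma(s+2)}.
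\end{align*}
So $I(s)$ equals this factor times $Z^*_{m,n}(s)$, plus a bounded holomorphic function. The factor has no zeros or poles in $\sigma>0$, and by Stirling's formula its modulus is $\asymp|t|^{-1/2}$ in our range. The theorem follows.
\end{proof}

Fix a smooth function $V$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$, and set
$$\mathcal S(H)\coloneqq\sum_{N\mid c}\frac{S^*(m,n;c)}c\,V\Big(\frac{c-x}H\Big).$$

\begin{cor}\label{smooth}
For $1\le H\le x/2$ we have $\mathcal S(H)\lesssim x^\theta+(x/H)^{1/2}$.
\end{cor}

\begin{proof}
Integration by parts shows that the Mellin transform $\widetilde V(s)$ of $c\mapsto V((c-x)/H)$ is $\ll x^{\sigma}|s|^{-1}(1+|s|H/x)^{-2}$ for $0<\sigma\le2$. In
$$\mathcal S(H)=\frac1{2\pi i}\int_{(2)}Z^*_{m,n}\Big(\frac{1+s}2\Big)\widetilde V(s)\,ds$$
move the contour to $\Re s=\eps$. The residues are $O(x^\theta\log x)$, and the new integral is $O(x^\eps(x/H)^{1/2})$.
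\end{proof}

\section{A bound for individual twisted Kloosterman sums}\label{secindiv}

The next theorem contains Theorem~\ref{A}(2).

\begin{thm}\label{indiv}
For $N\mid c$ we have $S^*(m,n;c)\ll c^{1+\eps}\nu(c)^{-1/4}$.
\end{thm}

By linearity we may assume that $T_\ell f=\lambda_\ell f$ for all primes $\ell\nmid N$. We may also assume that $c$ is large.

\subsection{Manin symbols and Hecke operators}
For $g\in SL_2(\Z)$ put $\mm(g)=F((g0)/c)-F((g\infty)/c)$. If $h=\sm A{cB}CD\in SL_2(\Z)$, then $(hz)/c=h'(z/c)$ with $h'=\sm AB{cC}D\in\Gamma$. Thus $\mm(hg)=\mm(g)$ by \eqref{cocycle}, and $\mm(g)$ depends only on the class of the top row of $g$ in $\PP^1(\Z/c\Z)$. We regard $\mm$ as a function on this set. Every class comes from a matrix with entries $c^{O(1)}$, so $\mm\ll\log c$. Moreover $\mm(1:a)=F(a/c)$.

Put $\mathcal K(u:v)=e((nv\bar u+mu\bar v)/c)$ if $(uv,c)=1$, and $\mathcal K(u:v)=0$ otherwise. Then \eqref{trivial} becomes
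\begin{equation}\label{pairing}
S^*(m,n;c)=-\sum_{w\in\PP^1(\Z/c\Z)}\mathcal K(w)\,\mm(w).
\end{equation}
The following lemma is essentially due to Manin \cite{Ma}. We prove it in the form we need.

\begin{lem}\label{hecke}
For each prime $\ell\nmid c$ there is a set $\mathcal H_\ell$ of integral matrices of determinant $\ell$ such that
$$\lambda_\ell\,\mm(1:a)=\sum_{M\in\mathcal H_\ell}\mm\big((1:a)M\big)\qquad\text{for all }a.$$
For each $M\in\mathcal H_\ell$, the product of the maximum norms of the two rows is at most $\ell$.
\end{lem}

\begin{proof}
Integrating the Hecke relation gives $\lambda_\ell F(z)=F(\ell z)+\sum_{b\bmod\ell}F((z+b)/\ell)$. Take $z=a/c$. The first term corresponds to $M=\sm100\ell$. In the others write $a+bc=a'\ell+r$ with $0\le r<\ell$. Each $r$ occurs once, and $(1:a')=(1:a)\sm\ell{-r}01$.

Let $p_j/q_j$ $(j\ge0)$ be the convergents of $r/\ell$, let $(p_{-1},q_{-1})=(1,0)$, and choose the sign so that $g_j=\sm{\pm p_{j-1}}{p_j}{\pm q_{j-1}}{q_j}$ has determinant one. By telescoping,
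$$F\Big(\frac{a'+r/\ell}c\Big)=\sum_j\mm\big(\sm1{a'}01g_j\big)=\sum_j\mm\big((1:a)M_{r,j}\big),\qquad M_{r,j}=\sm\ell{-r}01g_j.$$
The bottom row of $M_{r,j}$ has norm $q_j$. The top row has entries $\pm(\ell p_{j-1}-rq_{j-1})$ and $\ell p_j-rq_j$, which are at most $\ell/q_j$ in absolute value. All the matrices obtained are distinct, since $\sm100\ell$ and the $\sm\ell{-r}01$ lie in distinct cosets modulo right multiplication by $SL_2(\Z)$.
\end{proof}

\subsection{Correlation sums}

\begin{lem}\label{corr}
Let $M_1,M_2$ be integral matrices that are invertible modulo $c$. For $p^k\,\|\,c$, let $e_p\le k$ be maximal such that the rows of $M_1$ and the rows of $M_2$ give the same unordered pair of points of $\PP^1(\Z/p^{e_p}\Z)$. Put $g=\prod_pp^{e_p}$. Then
$$\mathcal C(M_1,M_2)\coloneqq\sum_w\mathcal K(wM_1^{-1})\overline{\mathcal K(wM_2^{-1})}\ll c^{1+\eps}\min\big(1,g/\nu(c)\big).$$
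\end{lem}

\begin{proof}
Write $\det(M_2)M_1M_2^{-1}=\sm ABCD$. Replacing $w$ by $wM_1$ turns $\mathcal C$ into the exponential sum modulo $c$ of the rational function
$$\frac{P_1(a)}{P_2(a)}=na+\frac ma-n\,\frac{B+Da}{A+Ca}-m\,\frac{A+Ca}{B+Da},\qquad P_2(a)=a(A+Ca)(B+Da).$$
In particular $|\mathcal C|\le c$. The polynomial $\Pi=P_2^2\,(P_1/P_2)'$ has constant term $-mA^2B^2$, and its coefficient of $a^6$ is $nC^2D^2$.

Suppose that $p^e$ divides both $AB$ and $CD$. Since $AD$ or $BC$ is a unit at $p$, the matrix $\sm ABCD$ is then diagonal or antidiagonal modulo $p^e$. So the rows of $M_1$ and $M_2$ give the same pair of points modulo $p^e$. Hence, if $e_p<k$, Lemma~\ref{complete} applies with $t\le2e_p+\operatorname{ord}_p(mn)$. The factor of $\mathcal C$ at $p$ is therefore
$$\ll p^{k+e_p+\operatorname{ord}_p(mn)}/\nu(p^k).$$
This also holds, trivially, if $e_p=k$. Multiply over $p\mid c$.
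\end{proof}

\subsection{Proof of Theorem~\ref{indiv}}
Let $L=\nu(c)^{1/2}\ge c^{1/26}$, and let $\ell\sim L$ run over primes not dividing $c$. We have $|\lambda_\ell|\le2\sqrt\ell$, and $\sum_\ell|\lambda_\ell|^2/\ell\gg L/\log L$ by the prime number theorem for Rankin--Selberg $L$-functions (see \cite[Chapter 5]{IK}). Hence $\sum_\ell|\lambda_\ell|\gg L^{3/2}/\log L$.

An imprimitive row of $M\in\mathcal H_\ell$ is divisible by $\ell$. By the bound on the row norms, only $O(1)$ elements of $\mathcal H_\ell$ have such a row. Let $\mathcal H$ consist of the remaining elements of all the $\mathcal H_\ell$. Multiply \eqref{pairing} by $\sum_\ell|\lambda_\ell|$, insert Lemma~\ref{hecke}, replace $w$ by $wM^{-1}$, and apply Cauchy's inequality in $w$. This gives
\begin{equation}\label{amp}
L^{3/2}|S^*(m,n;c)|\ll c^{1+\eps}L+c^{1/2+\eps}\Big(\sum_{M_1,M_2\in\mathcal H}|\mathcal C(M_1,M_2)|\Big)^{1/2}.
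\end{equation}

Let $g\mid c$. Two non-proportional primitive vectors with the same image in $\PP^1(\Z/g\Z)$ have determinant at least $g$ in absolute value. If their norms are at most $U$, the angle between them is $\gg g/U^2$. So a point of $\PP^1(\Z/g\Z)$ has $O(1+U^2/g)$ primitive lifts of norm at most $U$. Dividing the row norms dyadically, we see that the number of $M\in\mathcal H$ whose two rows have prescribed images is
$$\ll\sum_{U_1U_2\ll L}\Big(1+\frac{U_1^2}g\Big)\Big(1+\frac{U_2^2}g\Big)\ll c^\eps\Big(1+\frac{L^2}g\Big).$$
Taking $g=1$ gives $|\mathcal H|\ll c^\eps L^2$. Given $M_2$ and the number $g$ of Lemma~\ref{corr}, there are $O(c^\eps)$ possibilities for the images of the rows of $M_1$. Therefore
$$\sum_{M_1,M_2\in\mathcal H}|\mathcal C(M_1,M_2)|\ll c^{1+4\eps}L^2\sum_{g\mid c}\Big(1+\frac{L^2}g\Big)\min\Big(1,\frac g{\nu(c)}\Big)\ll c^{1+5\eps}L^2.$$
By \eqref{amp}, $S^*(m,n;c)\ll c^{1+4\eps}L^{-1/2}$, as required. \qed

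\begin{cor}\label{absolute}
For $1\le H\le x/2$,
$$\sum_{|c-x|\le H,\ N\mid c}\frac{|S^*(m,n;c)|}c\lesssim Hx^{-1/8}+x^{1/4}.$$
\end{cor}

\begin{proof}
Let $q$ be the cube-full part of $c$ and put $\kappa(q)=\prod_{p^k\|q}p^{(k-2)/8}$. Then $\nu(c)^{-1/4}\le c^{-1/8}\kappa(q)$. The Euler product shows that $\sum\kappa(q)q^{-\sigma}$, taken over cube-full $q$, converges for $\sigma>3/8$. So the sum in question is
$$\lesssim x^{-1/8}\sum_{q\le2x\text{ cube-full}}\kappa(q)\Big(\frac Hq+1\Big)\lesssim x^{-1/8}\big(H+x^{3/8}\big).$$
\end{proof}

\section{A mean value theorem for Kloosterman sums}\label{secmean}

\subsection{Admissible coefficients}
Let $1\le Q\le x$. Consider numbers $\alpha_q(\omega)$, for $q,\omega\in\Z$, that vanish unless $q\sim Q$. We call them \emph{admissible} if $\alpha_q(\omega)\lesssim1$ and if, for each integer $k$ with $0<|k|\le x$, there are expansions
\begin{equation}\label{adm}
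\alpha_q(\omega+k)\overline{\alpha_q(\omega)}=\sum_{l\bmod Nq}\rho_{q,k}(l)\,e\Big(\frac{l\omega}{Nq}\Big)\qquad\text{with}\qquad\sum_q\max_l|\rho_{q,k}(l)|^2\lesssim1.
\end{equation}
Admissibility is preserved by complex conjugation, by $\omega\mapsto-\omega$, and by multiplication by a bounded function of $q$.

\begin{lem}\label{kladm}
Fix a class $b_0$ modulo $N$, and let
$$A_q(\omega)=\sum_{\substack{b\bmod Nq,\ (b,q)=1\\b\equiv b_0\ (N)}}e\Big(\frac{m\bar b}q+\frac{\omega b}{Nq}\Big),\qquad b\bar b\equiv1\ (q).$$
Then the numbers $Q^{-1/2}A_q(\omega)$, $q\sim Q$, are admissible.
\end{lem}

\begin{proof}
Detecting the condition $b\equiv b_0$ by additive characters writes $A_q(\omega)$ as a bounded combination of at most $N$ sums $S(m,\omega';q)$. As $m\ne0$, Weil's bound gives $A_q(\omega)\lesssim Q^{1/2}$.

The expansion \eqref{adm} holds with
$$\rho_{q,k}(l)=\frac1Q\sum_be\Big(\frac{mN(\overline{b+l}-\bar b)+k(b+l)}{Nq}\Big),$$
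where $b$ and $b+l$ both satisfy the summation conditions in $A_q$. We factor this sum by the Chinese remainder theorem and estimate the factors at $p\mid kN$ trivially. At $p\nmid kN$, Lemma~\ref{complete} applies with $P_2=b(b+l)$ and $\Pi=kP_2^2+mNl(2b+l)$, so that $t=0$. Hence $\rho_{q,k}(l)\lesssim1/\nu(q')$, where $q'$ is the largest divisor of $q$ coprime to $kN$. It remains to note that
$$\sum_{q\sim Q}\nu(q')^{-2}\ll Q^\eps\prod_p\big(1+p^{-1-\eps}+O(p^{-2})\big)\prod_{p\mid kN}(1-p^{-\eps})^{-1}\lesssim1.$$
\end{proof}

For admissible coefficients, $R,\Omega\ge1$ and $X>0$, set
\begin{equation}\label{M}
\mathcal M=\frac1{Q\Omega}\sum_{\omega\sim\Omega}\sum_{r\sim R}\Big|\sum_q\alpha_q(\omega)\,e\Big(\frac{X\omega}{qr}\Big)\Big|^2,\qquad T=\frac{X\Omega}{QR}.
\end{equation}
By the double large sieve \cite[Lemma 2.4]{BI}, the squared norm of the matrix $(e(X\omega/qr))_{q\sim Q,\,r\sim R}$ is $O((1+T)(1+Q/T)(1+R/T))$. Hence
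\begin{equation}\label{dls}
\mathcal M\lesssim(1+T)(1+Q/T)(1+R/T).
\end{equation}
For $T\ge Q,R$ this bound is $T$. The next proposition improves on it in the range we need.

\begin{prop}\label{mean}
Suppose that $x^{2/5}\le Q\le x^{9/20}$ and $x^{1/2}\le R,\Omega,T\le x^{3/5}$. Then
$$\mathcal M\lesssim R+(1+T/\Omega)^{1/8}\,T^{3/5}Q^{1/2}+T^{3/4}Q^{1/4}+T^{19/20}.$$
\end{prop}

We assume these ranges for the rest of the section and write $\Omega_*=\min(\Omega,T)$. Let $\eta>0$ be a sufficiently small absolute constant. The symbol $\mathcal O(\eta)$ denotes a function each of whose normalized derivatives is $O(\eta)$.

\subsection{Differencing}
For an inert function $w$ supported on $q\asymp Q$, $d\asymp D$, $\omega\asymp\Omega$, with $D\ll\eta Q$, and for a real phase $\phi$, write
$$\mathcal B(\phi,D)=\frac1{QD\Omega}\sum_{q,d,\omega}\alpha_q(\omega)\overline{\alpha_{q+d}(\omega)}\,w(q,d,\omega)\,e(\phi(q,d,\omega)).$$
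Our estimates are uniform in $w$, so we omit it from the notation. We use the following form of van der Corput's inequality.

\begin{lem}\label{diff}
There is a fixed smooth function $G$, supported in $[-1,1]$, such that for $1\le E\le D$,
$$|\mathcal B(\phi,D)|^2\lesssim\frac1E+\frac1{QE\Omega}\Big|\sum_{h\ge1}G\Big(\frac hE\Big)\sum_{q,\omega}\alpha_q(\omega)\overline{\alpha_{q+h}(\omega)}\,\Theta(q,h,\omega)\Big|,$$
where
\begin{align*}
\Theta(q,h,\omega)&=\frac1D\sum_dw(q-d,d+h,\omega)\overline{w(q-d,d,\omega)}\,e(\Psi),\\
\Psi&=\phi(q-d,d+h,\omega)-\phi(q-d,d,\omega).
\end{align*}
\end{lem}

\begin{proof}
Put $z_d=\overline{\alpha_{q+d}(\omega)}\,w\,e(\phi)$. Cauchy's inequality gives $|\mathcal B|^2\lesssim(QD^2\Omega)^{-1}\sum_{q,\omega}|\sum_dz_d|^2$. Fix a real smooth function $g$ supported in $[0,1]$ with integral one, and let $G(v)=\int g(u)g(u+v)\,du$. Then
$$\Big|\sum_dz_d\Big|^2=\Big|\frac1E\int\sum_dz_d\,g\Big(\frac{d-v}E\Big)dv\Big|^2\ll\frac DE\sum_hG\Big(\frac hE\Big)\sum_dz_{d+h}\overline{z_d},$$
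because $v$ is confined to an interval of length $O(D)$. The term $h=0$ contributes $\lesssim1/E$, and the terms $\pm h$ are complex conjugates. Replace $q$ by $q-d$ to finish.
\end{proof}

The oscillation of the coefficients in $\omega$ enters only through the next lemma.

\begin{lem}\label{last}
Let $x^{1/20}\le D\le\eta Q$. Suppose that, on the box supporting $w$ and for some constant $\mu>0$,
\begin{equation}\label{shape}
\phi(q,d,\omega)=\mu\,\omega^{1/3}(d/q)^{2/3}(1+\mathcal O(\eta))\asymp TD/Q.
\end{equation}
Then
$$|\mathcal B(\phi,D)|^2\lesssim\frac1D+\frac T{Q^2}+\Big(\frac Q{\Omega_*D}\Big)^{1/2}.$$
\end{lem}

\begin{proof}
Apply Lemma~\ref{diff} with $E=\min(\eta D,Q^2/T)$. The term $1/E$ is acceptable. For $1\le h\le E$, integrating the derivative of $\phi$ in its second variable gives
$$\Psi=\tfrac23\mu\,\omega^{1/3}q^{-2/3}h\,d^{-1/3}(1+\mathcal O(\eta)).$$
This has size $Y_h\coloneqq Th/Q\le Q$. We draw two consequences.

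First, consider $\Psi(d)-\Psi(d')$ as a function of $\omega$. Its normalized derivatives are $O(Y_h|d-d'|/D)$, and the first derivative has exactly this order. The unnormalized first derivative is $O(Q/\Omega)=o(1)$. Expand $|\Theta|^2$, apply Poisson summation in $\omega$, and integrate by parts. Only the zero frequency matters, and we get
\begin{equation}\label{theta2}
\frac1\Omega\sum_\omega|\Theta(q,h,\omega)|^2\ll\frac1{D^2}\sum_{d,d'\asymp D}\Big(1+\frac{Y_h|d-d'|}D\Big)^{-2}\ll\frac1D+\frac1{Y_h}.
\end{equation}

Second, $\partial_\omega^j\Theta\ll(Q/\Omega)^j$ for all $j\ge0$. Put $K=x^{-\eps}\Omega/Q$. Then $\sum_\omega\Theta(q,h,\omega)e(\tau\omega)$ is smaller than any power of $1/x$ unless $\tau$ is within $1/K$ of an integer. Fix an even Schwartz function $v$ whose Fourier transform is $1$ on $[-1,1]$ and is supported in $[-2,2]$. By Poisson summation, $K^{-1}\sum_kv(k/K)e(k\tau)=1$ for such $\tau$. So convolution with $K^{-1}v(\cdot/K)$ changes $\Theta$ negligibly. In Lemma~\ref{diff} we may thus replace $C_{q,h}(\omega)\coloneqq\alpha_q(\omega)\overline{\alpha_{q+h}(\omega)}$ by
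$$\widetilde C_{q,h}(\omega)=\frac1K\sum_{|k|\le x/2}v\Big(\frac kK\Big)C_{q,h}(\omega+k).$$

We claim that, uniformly for $1\le h\le E$,
\begin{equation}\label{C2}
\frac1{Q\Omega}\sum_q\sum_{\omega\asymp\Omega}|\widetilde C_{q,h}(\omega)|^2\lesssim\frac Q{\Omega_*}.
\end{equation}
Insert a smooth majorant $\chi(\omega/\Omega)$ and expand the square as a sum over $k,k'$. The terms $k=k'$ contribute $\lesssim1/K$. For $k\ne k'$ put $\rho_q=\max_l|\rho_{q,k-k'}(l)|$. By \eqref{adm},
$$\frac1\Omega\sum_\omega\chi\Big(\frac\omega\Omega\Big)C_{q,h}(\omega+k)\overline{C_{q,h}(\omega+k')}\ll\rho_q\rho_{q+h}\sum_{l,l'}\Big(1+\Omega\Big\|\frac l{Nq}-\frac{l'}{N(q+h)}\Big\|\Big)^{-2},$$
where $\|\cdot\|$ is the distance to the nearest integer. The difference of the two fractions takes each value in $\frac1{N[q,q+h]}\Z/\Z$ exactly $N(q,h)$ times. Since $(q,h)\le h\le Q^2/T$, the sum over $l,l'$ is $\ll(q,h)+Q^2/\Omega\ll Q^2/\Omega_*$. Also $\sum_q\rho_q\rho_{q+h}\lesssim1$. This proves \eqref{C2}.

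By Cauchy's inequality, \eqref{theta2} and \eqref{C2}, the second term in Lemma~\ref{diff} is
$$\lesssim\Big(\frac Q{\Omega_*}\Big)^{1/2}\frac1E\sum_{h\le E}\Big(\frac1D+\frac Q{Th}\Big)^{1/2}\ll\Big(\frac Q{\Omega_*}\Big)^{1/2}\Big(\frac1D+\frac Q{TE}\Big)^{1/2}.$$
As $TE/Q=\min(\eta TD/Q,Q)\gg D$, the lemma follows.
\end{proof}

\subsection{Proof of Proposition~\ref{mean}}
By the triangle inequality we may assume that $\alpha_q$ is supported on an interval of $q$ of length $\eta Q$. In \eqref{M}, insert smooth majorants in $\omega$ and $r$ and expand the square. The diagonal contributes $\lesssim R$. Up to complex conjugation, the other terms come from pairs $q,q+d$ with $1\le d\le\eta Q$. We localize $d\asymp D$ by a smooth dyadic partition of unity.

The sum over $r$ has phase $X\omega d/(q(q+d)r)$, of size $TD/Q\gg x^{1/20}$. Lemma~\ref{Bprocess} gives
\begin{equation}\label{step0}
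\mathcal M\lesssim R+\max_{D,\xi}D\Big(\frac{TD}Q\Big)^{1/2}|\mathcal B(\phi_0,D)|,\qquad\phi_0=2\Big(\frac{X\xi\omega d}{q(q+d)}\Big)^{1/2},
\end{equation}
where $QR/T\ll D\ll\eta Q$ and $\xi\asymp TD/(QR)$. In particular $D\gg x^{3/10}$ and $X\xi\omega\asymp T^2D$.

Apply Lemma~\ref{diff} to $\mathcal B(\phi_0,D)$ with $E=DT^{-1/5}$, and localize $h\asymp D_1\ll E$ by a smooth dyadic partition of unity. A direct computation gives
$$\Psi=\frac{(X\xi\omega)^{1/2}h}{q\,d^{1/2}}\,G_0\Big(\frac hd,\frac dq\Big),\qquad G_0(u,v)=\frac2{u\sqrt{1-v}}\bigg(\sqrt{\frac{1+u}{1+uv}}-1\bigg).$$
The function $G_0$ is analytic near $(0,0)$, with $G_0(0,0)=1$, and its arguments are $O(\eta)$. So Lemma~\ref{Bprocess} applies to the sum over $d$ in $\Theta$, with $U=D$ and $Y=TD_1/Q$.

We compute the critical value of $\Psi+\xi'd$, where $\xi'\asymp TD_1/(QD)$. Put
$$d_0=\Big(\frac{(X\xi\omega)^{1/2}h}{2\xi'q}\Big)^{2/3}\asymp D.$$
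For $d=d_0z$ we have
$$\Psi+\xi'd=\xi'd_0\Big(2z^{-1/2}G_0\Big(\frac h{d_0z},\frac{d_0z}q\Big)+z\Big).$$
The function $2z^{-1/2}+z$ has a nondegenerate critical point at $z=1$, with value $3$. By the implicit function theorem, the critical value is
$$\phi_1(q,h,\omega)=3\xi'd_0\,G_1\Big(\frac h{d_0},\frac{d_0}q\Big),$$
where $G_1$ is a fixed function, analytic near $(0,0)$, with $G_1(0,0)=1$. The arguments of $G_1$ are monomials in $q,h,\omega$ of size $O(\eta)$. Hence $\phi_1$ has the shape \eqref{shape}, with $h$ and $D_1$ in place of $d$ and $D$. We have shown that
$$|\mathcal B(\phi_0,D)|^2\lesssim\frac1E+\max_{D_1,\xi'}\frac{D_1}E\cdot\frac{(TD_1/Q)^{1/2}}D\,|\mathcal B(\phi_1,D_1)|.$$

A frequency $\xi'$ exists only if $D_1\gg QD/T\gg x^{1/10}$, so Lemma~\ref{last} applies. The resulting bound increases with $D_1$. Therefore
$$|\mathcal B(\phi_0,D)|^2\lesssim\frac1E+\frac{(TE/Q)^{1/2}}D\bigg(\frac1{E^{1/2}}+\frac{T^{1/2}}Q+\Big(\frac Q{\Omega_*E}\Big)^{1/4}\bigg).$$
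Substitute $E=DT^{-1/5}$ and multiply by $TD^3/Q$. Every term then increases with $D$, and taking $D=Q$ we obtain
$$\frac{TD^3}Q|\mathcal B(\phi_0,D)|^2\lesssim T^{6/5}Q+T^{3/2}Q^{1/2}+T^{19/10}+T^{6/5}Q\,(T/\Omega_*)^{1/4}.$$
With \eqref{step0}, this proves the proposition. \qed

\section{Sums over short intervals of moduli}\label{secshort}

\begin{thm}\label{short}
Let $W$ be a fixed smooth function supported in $[-1,1]$. If $x^{59/144}\le H\le x^{31/72}$, then
$$\sum_{N\mid c}\frac{S^*(m,n;c)}c\,W\Big(\frac{c-x}H\Big)\lesssim x^{41/144}.$$
\end{thm}

In this section we put $T=x/H$, $Q_0=x^{31/72}$ and $R_0=x^{41/72}$, so that
\begin{equation}\label{ranges}
Q_0R_0=x,\qquad H\le Q_0<R_0\le T\le x^{85/144}.
\end{equation}
Take $z=(-d+i)/c$ in \eqref{cocycle}, so that $\gamma z=(a+i)/c$. This gives $S^*(m,n;c)=U(-n,-m;c)-U(m,n;c)$, where
$$U(m,n;c)=\sum_{ad\equiv1\ (c)}F\Big(\frac{a+i}c\Big)e\Big(\frac{na+md}c\Big).$$
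It therefore suffices to prove, for all $m,n\neq0$, that
\begin{equation}\label{goal}
\Sigma\coloneqq\sum_{N\mid c}\frac{U(m,n;c)}c\,W\Big(\frac{c-x}H\Big)\lesssim R_0^{1/2}.
\end{equation}

\subsection{A partition of unity}

\begin{lem}\label{unity}
There is an even Schwartz function $\vartheta$ on $\R^2$ such that $\sum_v\vartheta(v)=1$ for every lattice of covolume one, where $v$ runs over the primitive vectors of the lattice modulo sign.
\end{lem}

\begin{proof}
Let $\chi(t)=e^{-\pi t^2/2}-2e^{-2\pi t^2}$. The dual of a plane lattice of covolume one is a rotation of it. So Poisson summation shows that $\chi(|v|)$ sums to zero over all lattice vectors. As $\chi(0)=-1$, the function $\vartheta(v)=\sum_{k\ne0}\chi(k|v|)$ has the required sum. It is smooth for $v\ne0$, and it decays rapidly with all its derivatives. Since $\int_\R\chi=0$, Poisson summation in $k$ gives $\vartheta(v)=1+|v|^{-1}\sum_{k\ne0}\widehat\chi(k/|v|)$. Hence $\vartheta$ extends smoothly to $v=0$.
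\end{proof}

\subsection{Factoring the matrices}
For each term of $\Sigma$ choose $\gamma=\sm a*cd\in SL_2(\Z)$, and apply Lemma~\ref{unity} to the lattice of vectors
$$\Big(\frac r{R_0},\frac{qR_0}c\Big),\qquad q=pc-ra,\quad(p,r)\in\Z^2.$$
The primitive vectors with $|r|>x^\eps R_0$ or $|q|>x^\eps Q_0$ contribute negligibly. They include those with $qr=0$, for which $|q|$ or $|r|$ equals $c$. For the remaining vectors we fix the sign by $q>0$. There is then a unique factorization in $SL_2(\Z)$ of the form
$$\gamma=\begin{pmatrix}p&*\\r&u\end{pmatrix}\begin{pmatrix}b&*\\q&b'\end{pmatrix},\qquad0\le u<|r|.$$
It satisfies
$$c=rb+uq,\qquad\frac ac=\frac pr-\frac q{rc},\qquad\frac dc=\frac{b'}q-\frac r{qc},$$
with $p\equiv\bar u\ (r)$ and $b'\equiv\bar b\ (q)$. Conversely, a quadruple $(r,u,q,b)$ with $(r,u)=(q,b)=1$ determines the first factor up to a translation on the left, and the second up to a translation on the right. So each quadruple with $c>0$ comes from exactly one pair $(a\bmod c,\,c)$ and one vector. Up to a negligible error, it follows that
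$$\Sigma=\frac1x\sum_{\substack{r,u,q,b\\N\mid rb+uq}}e\Big(\frac{m\bar b}q\Big)\,\Xi_{r,u}(q,rb+uq),$$
where $b$ runs over all integers coprime to $q$, and
$$\Xi_{r,u}(q,c)=\frac xc\,W\Big(\frac{c-x}H\Big)\vartheta\Big(\frac r{R_0},\frac{qR_0}c\Big)F\Big(\frac{\bar u}r+\frac{i-q/r}c\Big)e\Big(\frac{n\bar u}r-\frac{nq}{rc}-\frac{mr}{qc}\Big).$$

We split this sum according to the sign of $r$, the classes of $r,u,q,b$ modulo $N$, and dyadic ranges $q\sim Q\le x^\eps Q_0$ and $|r|\sim R\le x^\eps R_0$. In each nonempty piece $\Sigma'$ the condition $N\mid c$ is automatic. We multiply $\Xi_{r,u}$ by a fixed smooth function of $q/Q$ that equals $1$ on $[1,2]$ and is supported in $[\frac12,3]$. Put $Z=1+Q/R$, and note that $Z\le T$. By \eqref{Fbound},
\begin{equation}\label{Xi}
Q^jH^k\partial_q^j\partial_c^k\,\Xi_{r,u}(q,c)\ll Z^j\log x\qquad(j,k\ge0).
\end{equation}

\subsection{Poisson summation and separation of variables}
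Apply Poisson summation to $b$ in each class modulo $Nq$. With $A_q$ as in Lemma~\ref{kladm}, the result is
$$\Sigma'=\frac1{TQR}\sum_{\omega\in\Z}\sum_{r,u,q}A_q(\omega)\,e\Big(\frac{\omega u}{Nr}\Big)e\Big(-\frac{x\omega}{Nqr}\Big)\mathcal W_{r,u}(q,\omega),$$
where
$$\mathcal W_{r,u}(q,\omega)=\frac{QR}{Nq|r|}\int_\R\Xi_{r,u}(q,x+Ht)\,e\Big(-\frac{H\omega t}{Nqr}\Big)dt.$$
Let $\Omega_0=QR/H$. By \eqref{Xi} and integration by parts, for all $j,k,A\ge0$,
$$Q^j\Omega_0^k\,\partial_q^j\partial_\omega^k\,\mathcal W_{r,u}(q,\omega)\ll_AZ^j(1+|\omega|/\Omega_0)^{-A}\log x.$$
So we may restrict to $|\omega|\le x^\eps\Omega_0$. Fourier inversion gives
$$\mathcal W_{r,u}(q,\omega)=\int_{\R^2}\widehat{\mathcal W}_{r,u}(\tau)\,e\Big(\frac{\tau_1q}Q+\frac{\tau_2\omega}{\Omega_0}\Big)d\tau,\qquad\widehat{\mathcal W}_{r,u}(\tau)\ll\frac{\log x}{(1+|\tau_1|/Z)^2(1+|\tau_2|)^2}.$$
The majorant is independent of $r$ and $u$, and its integral is $O(Z\log x)$. Hence there are numbers $\zeta_q$ and $\zeta_{r,u}$ of modulus at most one such that, up to a negligible error,
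\begin{equation}\label{separated}
\Sigma'\lesssim\frac Z{TQR}\sum_{|\omega|\le x^\eps\Omega_0}\sum_r|B_r(\omega)|\,\Big|\sum_{q\sim Q}\zeta_qA_q(\omega)\,e\Big(-\frac{x\omega}{Nqr}\Big)\Big|,
\end{equation}
where $B_r(\omega)=\sum_{0\le u<|r|}\zeta_{r,u}\,e(\omega u/Nr)$.

\subsection{Proof of Theorem~\ref{short}}
By Lemma~\ref{kladm}, the term $\omega=0$ in \eqref{separated} is $\lesssim(Q+R)Q^{1/2}/T\lesssim Q_0^{1/2}$, which is acceptable. Split the other terms into ranges $\pm\omega\sim\Omega$, where $1\le\Omega\le x^\eps QR/H\lesssim T$. Orthogonality modulo $N|r|$ gives
$$\sum_r\sum_{|\omega|\le2\Omega}|B_r(\omega)|^2\ll(\Omega+R)R^2.$$
By Cauchy's inequality, the square of the contribution of one range is
$$\lesssim\Lambda\mathcal M,\qquad\Lambda=\frac{Z^2\,\Omega(\Omega+R)}{T^2}.$$
Here $\mathcal M$ is a mean value \eqref{M} with $X=x/N$. Its coefficients are $\zeta_qQ^{-1/2}A_q(\pm\omega)$ or their conjugates, according to the signs of $\omega$ and $r$, so they are admissible. Its phase has size $T'=x\Omega/(NQR)$, and $\Omega\lesssim T'\lesssim T$. To prove \eqref{goal} we must show that $\Lambda\mathcal M\lesssim R_0$.

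We first use \eqref{dls}, which gives $\mathcal M\lesssim T+QR/T'$. The second term is harmless, since
$$\Lambda\,\frac{QR}{T'}\ll\frac{(Q+R)^2Q^2(\Omega+R)}{xT^2}\lesssim\frac xT=H\le R_0.$$
If $R<Q$, then $\Omega\lesssim QR/H$ and \eqref{ranges} give
$$\Lambda\lesssim\frac{Q^2}{T^2}\cdot\frac QH\Big(\frac QH+1\Big)\lesssim\frac{Q_0^4}{x^2}=x^{-5/18},$$
so that $\Lambda T\lesssim R_0$. If $R\ge Q$, then $\Lambda\lesssim\Omega/T$, so that $\Lambda T\lesssim R_0$ whenever $\Omega\le R_0$.

It remains to treat $R\ge Q$ and $\Omega>R_0$. Then $QR\gtrsim R_0H$, and hence
$$x^{59/144}\lesssim Q\lesssim x^{62/144},\qquad x^{79/144}\lesssim R\lesssim x^{82/144},\qquad x^{82/144}\lesssim\Omega,\,T'\lesssim x^{85/144}.$$
For small $\eps$, Proposition~\ref{mean} applies with $T'$ in place of $T$. The bound $\Lambda\lesssim\Omega/T$ absorbs the factor $(1+T'/\Omega)^{1/8}$, and we obtain
$$\Lambda\mathcal M\lesssim R_0+T^{3/5}Q_0^{1/2}+T^{3/4}Q_0^{1/4}+T^{19/20}.$$
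By \eqref{ranges}, the exponents of $x$ in these four terms are at most $\frac{82}{144}$, $\frac{82}{144}$, $\frac{79.25}{144}$ and $\frac{80.75}{144}$. Thus $\Lambda\mathcal M\lesssim R_0$ in all cases. \qed

\section{The Linnik--Selberg problem for twisted Kloosterman sums}\label{secfinal}

\subsection{Proof of Theorem~\ref{B}}
Let $H_j=2^{-j}x^{31/72}$, and let $J$ be the first index with $H_J<x^{59/144}$. With $\mathcal S$ as in Section~\ref{seczeta},
$$\sum_{\substack{0<c<x\\N\mid c}}\frac{S^*(m,n;c)}c=\mathcal S(H_0)+\sum_{0\le j<J}\big(\mathcal S(H_{j+1})-\mathcal S(H_j)\big)+O\bigg(\sum_{\substack{|c-x|\le H_J\\N\mid c}}\frac{|S^*(m,n;c)|}c\bigg).$$
By Corollary~\ref{smooth}, $\mathcal S(H_0)\lesssim x^{7/32}+x^{41/144}$. Each of the $O(\log x)$ differences is a sum as in Theorem~\ref{short}, with $H=H_j$ and $W(t)=V(2t)-V(t)$, so it is $\lesssim x^{41/144}$. By Corollary~\ref{absolute}, the last term is $\lesssim x^{59/144-1/8}+x^{1/4}\ll x^{41/144}$. Since $\eps$ is arbitrary, the theorem follows. \qed

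\subsection{Comparison with the conjectured bound}\label{remains}
Suppose that $\beta>0$. Taking $H=x^{1-2\beta/3}$ in Corollary~\ref{smooth} and removing the smoothing termwise gives
$$\sum_{\substack{0<c<x\\N\mid c}}\frac{S^*(m,n;c)}c\ll x^{\theta+\eps}+x^{\beta/3+\eps}.$$
So the value $\beta=1/2$ observed in \cite{DFS} would yield Kuznetsov's exponent $1/6$ at every level without exceptional eigenvalues. We cannot prove $\beta=1/2$. If $f(z)=\sum a(k)e(kz)$, then
$$U(m,n;c)=\sum_{k\ge1}\frac{a(k)}k\,e^{-2\pi k/c}\,S(m,n+k;c).$$
A Weil bound for this expression asks for square-root cancellation in an algebraic twist of $f$, which is a statement of Lindel\"of type. Theorem~\ref{B} is the best unconditional estimate that we have been able to prove.

\end{document}
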